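\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}^{2}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Explicitly diagonalizable Hankel matrices with arbitrarily many
parameters related to the continuous $q$-Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The four Hankel matrices which \v{S}tampach and
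\v{S}\v{t}ov\'\i\v{c}ek diagonalized by means of the Stieltjes-Carlitz
polynomials are shown to be, up to scalar factors, four points of a
continuous family with the eigenvalues $(1-ab)q^{m}/(1-abq^{2m})$.
Moreover, any finite number of eigenvalues and norming constants can be
inserted, removed or changed at will. The resulting positive Hankel matrix,
its eigenvectors and their norms are still given in closed form. A companion
family lies outside the trace class and contains a Hankel matrix with the
eigenvalues $1,1/2,1/3,\dots$
\end{abstract}

\noindent\emph{Keywords}: Hankel matrix, explicit diagonalization, elliptic
functions, continuous $q$-Jacobi polynomials, Darboux transformation

\section{Introduction}

Few Hankel matrices $H_{m,n}=h_{m+n}$ of infinite rank have been diagonalized
in closed form as operators on $\ell^{2}(\mathbb{N}_{0})$. The classical case
is the generalized Hilbert matrix, treated by Magnus \cite{Magnus} and
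Rosenblum \cite{Rosenblum}. Four compact examples were found by \v{S}tampach
and \v{S}\v{t}ov\'\i\v{c}ek \cite{SS}. Up to scalar factors their entries are
\begin{equation}\label{eq:four}
h_{n}=\int_{0}^{k}y^{n+\alpha}\Big(\frac{k-y}{1-ky}\Big)^{\beta}\dd y,
\qquad\alpha,\beta\in\{-\tfrac12,\tfrac12\},
\end{equation}
where $k\in(0,1)$. The main theorem of \cite{SS} gives the eigenvectors, their
norms, and the eigenvalues
\begin{equation}\label{eq:four-ev}
\frac{2\pi q^{m+\theta}}{1+q^{2m+2\theta}},\quad m\geq0,\qquad
\theta:=\frac{\alpha+\beta+1}{2}\in\{0,\tfrac12,1\},
\end{equation}
with $q$ the elliptic nome of $k$. The proof uses a commuting Jacobi matrix.
Within the hypergeometric Askey scheme that method yields nothing but the
Hilbert matrix \cite{SSAskey}, and the examples added in \cite{SSquantum},
where the subject is surveyed, are weighted Hankel matrices. For integral
Hankel operators see \cite{Yafaev}, and also \cite{PS}, where elliptic
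functions govern examples with band spectra.

Inverse spectral theory shows, on the other hand, that every strictly
decreasing null sequence is the sequence of eigenvalues of some positive
Hankel matrix \cite{MPT,GG,PT}. Geometric sequences were studied from this side
in \cite{GGtori}. In general the reconstruction requires inverting an infinite
matrix and does not give closed formulas.

Here the main theorem of \cite{SS} is extended in two steps. First, for every
$k$ we diagonalize a family $H(a,b)$ with two further continuous parameters
which contains the four matrices \eqref{eq:four}
(Theorem~\ref{thm:basic}). In particular, every real $\theta>-1/2$ becomes
possible in \eqref{eq:four-ev}, and so does the spectrum $\{q^{m}\}$. Second,
we diagonalize every matrix which arises from $H(a,b)$ by a finite change of
its spectral data (Theorem~\ref{thm:main}). As a consequence, \emph{every
strictly decreasing sequence $(\sigma_{m})$ of positive numbers such that}
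\begin{equation}\label{eq:tail}
1/\sigma_{m}=c_{1}q^{-m}+c_{2}q^{m}\quad\text{\emph{for all large }}m,
\qquad c_{1}>0,\ c_{2}\in\mathbb{R},\ 0<q<1,
\end{equation}
\emph{is the sequence of eigenvalues of an explicitly diagonalized positive
Hankel matrix.} Explicit means that a symbol of the matrix and the generating
functions of all eigenvectors are ratios of finite determinants of basic
hypergeometric functions, and that the norms are given by products. We do not
diagonalize the matrices \eqref{eq:four} with other exponents $\alpha,\beta$.
The deformation used here is a different one.

No commuting Jacobi matrix is needed. Instead, an elliptic change of variable
turns the eigenvalue equation into the difference equation of the continuous
$q$-Jacobi polynomials. The second step relies on a Darboux transformation for
Hankel matrices. It is modelled on the insertion of bound states for
Schr\"odinger operators \cite{Crum,DT}, and it uses two classical ideas:
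symbols of constant modulus \cite{AAK}, and the comparison of the Hankel
operators with such a symbol and with its conjugate \cite{Peller}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:aux} deals with
general positive Hankel matrices with exponentially decaying entries, and
Section~\ref{sec:diff} with the difference equation. The family $H(a,b)$ is
diagonalized in Section~\ref{sec:basic}, and the main theorem is proved in
Section~\ref{sec:main}. Section~\ref{sec:harm} adds a family whose eigenvalues
form a harmonic progression.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hankel matrices and their symbols}

We identify a vector in $\ell^{2}(\mathbb{N}_{0})$ with its generating function
$f(x)$ in the Hardy space $\Ha\subset L^{2}(\T)$ of the unit disc $\D$. Put
$f^{\sharp}(x):=f(1/x)$. If $f$ is \emph{real}, that is, has real
coefficients, then $f^{\sharp}=\bar f$ on $\T$. For $u\in L^{\infty}(\T)$ let
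$H[u]$ be the Hankel matrix with
\[
h_{n}=\frac{1}{2\pi i}\oint_{\T}u(x)\,x^{-n-1}\,\dd x,\quad n\geq0.
\]
Then $H[u]f$ is the orthogonal projection of $uf^{\sharp}$ onto $\Ha$. Hence
$H[u]$ is bounded and, for $f\in\Ha$,
\begin{equation}\label{eq:eig}
H[u]f=\nu f\iff u^{\sharp}f-\nu f^{\sharp}\in x\Ha.
\end{equation}

\subsection{An elliptic parametrization of the disc}

Let $k\in(0,1)$, $k':=\sqrt{1-k^{2}}$, let $K,K'$ be the complete elliptic
integrals, and put $\tau:=\pi K'/K$, $q:=e^{-\tau}$. We use the standard
$q$-Pochhammer symbols, abbreviate the pair of arguments $az,a/z$ to
$az^{\pm}$, and always write $z=e^{iv}$. By \cite[\S\S\,22.2, 20.5]{DLMF},
\begin{equation}\label{eq:X}
X(v):=k\sn^{2}\Big(\frac{Kv}{\pi}\Big)
=\sqrt{q}\,\frac{(z^{\pm},q^{2}z^{\pm};q^{2})_{\infty}}
{(qz^{\pm};q^{2})_{\infty}^{2}}.
\end{equation}
This is an even elliptic function of order two with the periods $2\pi$ and
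$2i\tau$, and \cite[\S\,22.4]{DLMF}
\begin{equation}\label{eq:Xshift}
X(v+i\tau)=\frac{1}{X(v)},\qquad X(\pi-v)=\frac{k-X(v)}{1-kX(v)}.
\end{equation}
It follows that $|X|=1$ on the boundary of the strip
$\Sigma:=\{|\Im v|<\tau/2\}$, that $|X|<1$ in $\Sigma$, and that $|X|>1$ in
$\Sigma+i\tau$. Thus the substitution $x=X(v)$ identifies functions holomorphic
in $\D$, or near $\overline{\D}$, with even $2\pi$-periodic functions
holomorphic in $\Sigma$, or near $\overline{\Sigma}$. We write $f[v]$ for $f$
as a function of $v$ and for its meromorphic continuation. Near the line
$\Im v=-\tau/2$, which is mapped onto $\T$, we have
$f^{\sharp}(x)=f[v+i\tau]$. By \eqref{eq:X}, the points $z=\pm\sqrt q$
correspond to $x=\mp1$.

\subsection{The continuous $q$-Jacobi polynomials}

We call a pair $(a,b)$ \emph{admissible} if $a,b$ are real or mutually
conjugate, and
\[
|a|,|b|<q^{-1/2},\qquad ab<1.
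\]
Until the end of Section~\ref{sec:main} the pair $(a,b)$ is admissible. Let
$c=\pm\sqrt q$, and let $P_{m}$ be the Askey-Wilson polynomial with the
parameters $c,-c,a,b$,
\begin{equation}\label{eq:P}
P_{m}[v]:=\frac{(-q,ac,bc;q)_{m}}{c^{m}}\sum_{j=0}^{m}
\frac{(q^{-m},-abq^{m},cz^{\pm};q)_{j}}{(q,-q,ac,bc;q)_{j}}\,q^{j}.
\end{equation}
For $ab<0$ these are the continuous $q$-Jacobi polynomials. We need the
following facts from \cite[\S\,14.1]{KLS}. $P_{m}$ is a real polynomial of
degree $m$ in $\cos v$, it does not depend on the sign of $c$, and
\begin{equation}\label{eq:LP}
LP_{m}=\lambda_{m}P_{m},\qquad\lambda_{m}:=q^{-m}-abq^{m},
\end{equation}
where
\[
(Lp)[v]:=A(v)\,p[v+i\tau]+A(-v)\,p[v-i\tau],\qquad
A(v):=\frac{(1-az)(1-bz)}{1-z^{2}}.
\]
Note that $A(v)+A(-v)=\lambda_{0}>0$ and
$\lambda_{m+1}-\lambda_{m}=(1-q)(q^{-m-1}+abq^{m})>0$.

\section{Several auxiliary results}\label{sec:aux}

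Let $\cP$ be the set of positive semidefinite Hankel matrices of infinite rank
with exponentially decaying entries. By Hamburger's theorem, $H\in\cP$ has the
entries $h_{n}=\int y^{n}\dd\mu(y)$, where $\mu$ is a positive measure with
compact support in $(-1,1)$. Hence
\[
(Hf)(x)=\int\frac{f(y)}{1-xy}\,\dd\mu(y).
\]
This formula makes sense for every $f$ holomorphic in $\D$, and $Hf$ is
holomorphic near $\overline{\D}$. The restriction map $J:\Ha\to L^{2}(\mu)$ has
dense range, and $H=J^{*}J$. The operator $\Lambda:=JJ^{*}$ has the integral
kernel $1/(1-xy)$. It is injective and of trace class, and it has the same
nonzero eigenvalues as $H$.

Let $\cM$ be the space of real functions which are holomorphic near
$\overline{\D}$ except for at most simple poles at $\pm1$. Put
$e_{\pm}(x):=1/(1\mp x)$. We call $f\in\cM$ a \emph{solution at level} $\nu>0$
if
\begin{equation}\label{eq:sol}
f-\nu^{-1}Hf=\kappa_{+}e_{+}+\kappa_{-}e_{-}
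\end{equation}
for some real $\kappa_{\pm}=\kappa_{\pm}(f)$. Necessarily
$\kappa_{\pm}=\lim_{x\to\pm1}(1\mp x)f(x)$. The real eigenvectors with
eigenvalue $\nu$ are the nonzero solutions with $\kappa_{+}=\kappa_{-}=0$.

\begin{lemma}\label{lem:sol}
Let $H\in\cP$.

(i) Suppose $H=H[u]$ with $u$ holomorphic near $\T$. Then $f\in\cM$ is a
solution at level $\nu$ if and only if $u^{\sharp}f-\nu f^{\sharp}$ extends
holomorphically to $\D$ and vanishes at $0$.

(ii) For $\rho>\|H\|$ there is exactly one solution at level $\rho$ with
prescribed $\kappa_{\pm}$. We write it as
$\kappa_{+}\psi_{\rho}^{+}+\kappa_{-}\psi_{\rho}^{-}$. If
$\kappa_{+}\kappa_{-}>0$, it has no zeros in $\overline{\D}$.
\end{lemma}

\begin{proof}
(i) Let $U(x):=\sum_{n\geq0}h_{n}x^{n}$. Both $u^{\sharp}-U^{\sharp}$ and
\[
U^{\sharp}f-(Hf)^{\sharp}=x\int\frac{f(x)-f(y)}{x-y}\,\dd\mu(y)
\]
extend holomorphically to $\D$ and vanish at $0$. The condition therefore says
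that $\nu f-Hf\in\cM$ extends holomorphically to $|x|>1$ and vanishes at
$\infty$. By Liouville's theorem this is equivalent to \eqref{eq:sol}.

(ii) In $L^{2}(\mu)$, equation \eqref{eq:sol} has the unique solution
$\sum_{j\geq0}(\Lambda/\rho)^{j}(\kappa_{+}e_{+}+\kappa_{-}e_{-})$, and
\eqref{eq:sol} itself extends it to an element of $\cM$. If $\kappa_{\pm}>0$,
the series is positive. Since $\Re(1-xy)^{-1}\geq1/2$ for $|xy|\leq1$,
$xy\neq1$, equation \eqref{eq:sol} gives $\Re f>0$ on
$\overline{\D}\setminus\{\pm1\}$. If $\kappa_{\pm}<0$, consider $-f$.
\end{proof}

The next proposition is essentially known. For integral Hankel operators, the
Lyapunov equation and the uniqueness argument are found in \cite{MPT,PT}.
Solutions with a rank one error term and the ratio of determinants used below
appear in \cite{Pushnitski}. We give a proof in the present setting.

\begin{proposition}\label{prop:data}
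The positive eigenvalues $\nu_{m}$ of $H\in\cP$ are simple. Real eigenvectors
$f_{m}$ satisfy
\begin{equation}\label{eq:norm-gen}
\|f_{m}\|^{2}=f_{m}(1)f_{m}(-1)\prod_{n\neq m}
\frac{\nu_{m}-\nu_{n}}{\nu_{m}+\nu_{n}},
\end{equation}
and for $\rho>\|H\|$,
\begin{equation}\label{eq:C}
2\psi_{\rho}^{\pm}(\mp1)=C_{H}(\rho):=\prod_{m\geq0}
\frac{\rho+\nu_{m}}{\rho-\nu_{m}}.
\end{equation}
The pairs $(\nu_{m},\gamma_{m})$, where $\gamma_{m}:=|f_{m}(1)/f_{m}(-1)|$,
determine $H$ within $\cP$.
\end{proposition}

We call the set of these pairs the \emph{spectral data} of $H$.

\begin{proof}
Let $S$ be multiplication by $(1+y)/(1-y)$ on $L^{2}(\mu)$. It is bounded and
boundedly invertible, $S^{-1}e_{+}=e_{-}$, and a comparison of integral kernels
gives
\begin{equation}\label{eq:Lyap}
S\Lambda+\Lambda S=2\langle\,\cdot\,,e_{+}\rangle e_{+}.
\end{equation}
Hence $S^{-1}\Lambda S=-\Lambda+2\langle\,\cdot\,,e_{+}\rangle e_{-}$. Count the
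eigenvalues with multiplicity and choose the $f_{m}$ orthogonal. The
determinant formula for a rank one perturbation yields
\[
C_{H}(\rho)=\frac{\det(I+\Lambda/\rho)}{\det(I-\Lambda/\rho)}
=1+2\langle(\rho-\Lambda)^{-1}e_{-},e_{+}\rangle
=1+2\sum_{m}\frac{d_{m}^{+}d_{m}^{-}}{\rho-\nu_{m}}.
\]
Here $d_{m}^{\pm}=\sqrt{\nu_{m}}\,f_{m}(\pm1)/\|f_{m}\|$ are the coordinates of
$e_{\pm}$ in the orthonormal basis $Jf_{m}/(\sqrt{\nu_{m}}\,\|f_{m}\|)$ of
$L^{2}(\mu)$. By \eqref{eq:sol}, the third expression equals
$2\psi_{\rho}^{\pm}(\mp1)$. The last one has only simple poles in
$\mathbb{C}\setminus\{0\}$, so the eigenvalues are simple. The residue at
$\nu_{m}$ gives \eqref{eq:norm-gen}.

In particular, $d_{m}^{+}d_{m}^{-}$ is nonzero and is determined by the
eigenvalues. Choose the sign of $f_{m}$ so that $d_{m}^{+}>0$. Then the
spectral data determine $d_{m}^{+}$ and, by \eqref{eq:Lyap}, the matrix
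$2d_{m}^{+}d_{n}^{+}/(\nu_{m}+\nu_{n})$ of $S$. Thus they determine the
spectral measure of $S$ for the vector $e_{+}$, and hence $\mu$.
\end{proof}

We now describe the Darboux transformation. For a function $f$ to which a level
$\nu$ is attached put
\[
Df:=\nu x^{-1}f^{\sharp},
\]
and attach the same level to $Df$. Thus $D^{2}f=\nu^{2}f$.

\begin{proposition}\label{prop:Darboux}
Let $H\in\cP$ be injective, with eigenvalues $\nu_{m}$ and real eigenvectors
$f_{m}$. Let $\psi$ be a solution at level $\rho>\|H\|$ whose constants satisfy
$\kappa_{+}\kappa_{-}>0$. Put
\[
g:=\frac{1}{(1-x^{2})\psi},\qquad\tilde H:=H[\rho g/g^{\sharp}],\qquad
Tf:=Df-\frac{D\psi}{\psi}\,f.
\]

(i) $\tilde H$ belongs to $\cP$ and is injective. The vectors $g$ and $Tf_{m}$,
$m\geq0$, form an orthogonal basis of its eigenvectors, with the eigenvalues
$\rho$ and $\nu_{m}$, and
\[
\|g\|^{-2}=4\kappa_{+}\kappa_{-}C_{H}(\rho),\qquad
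\|Tf_{m}\|^{2}=(\rho^{2}-\nu_{m}^{2})\|f_{m}\|^{2}.
\]
The spectral data of $\tilde H$ are those of $H$ together with
$(\rho,\kappa_{-}/\kappa_{+})$.

(ii) If $f$ is a solution for $H$ at level $\nu$, then $Tf$ is a solution for
$\tilde H$ at level $\nu$, and $\kappa_{\pm}(Tf)=\pm(\rho-\nu)\kappa_{\pm}(f)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sol}(ii), $g$ and $1/g$ are holomorphic near $\overline{\D}$,
and $g(\pm1)=1/(2\kappa_{\pm})$. The function
\[
u:=\rho\psi/\psi^{\sharp}=-\rho x^{-2}g^{\sharp}/g
\]
is holomorphic near $\T$, with $uu^{\sharp}=\rho^{2}$ and $u(\pm1)=-\rho$.
Apply Lemma~\ref{lem:sol}(i) with the symbol $U=\sum h_{n}x^{n}$. It shows that
$U^{\sharp}-u^{\sharp}=(U^{\sharp}\psi-\rho\psi^{\sharp})/\psi$ is holomorphic
in $\D$ and vanishes at $0$. Hence $H=H[u]$.

For a solution $f$ at level $\nu$ we have
\begin{equation}\label{eq:T}
x\,Tf=\nu f^{\sharp}-u^{\sharp}f,
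\end{equation}
so $Tf\in\cM$ by Lemma~\ref{lem:sol}(i). The symbol
$\tilde u:=\rho g/g^{\sharp}$ satisfies $\tilde u^{\sharp}=-x^{2}u$. Therefore
\begin{equation}\label{eq:Tsol}
\tilde u^{\sharp}\,Tf-\nu(Tf)^{\sharp}
=-xu(\nu f^{\sharp}-u^{\sharp}f)-\nu x(\nu f-uf^{\sharp})
=(\rho^{2}-\nu^{2})xf.
\end{equation}
By \eqref{eq:eig}, $\tilde HTf_{m}=\nu_{m}Tf_{m}$ and $\tilde Hg=\rho g$. The
two terms in $u^{\sharp}f_{m}=\nu_{m}f_{m}^{\sharp}-xTf_{m}$ are orthogonal in
$L^{2}(\T)$ and $|u|=\rho$, which gives $\|Tf_{m}\|$.

Suppose $h\in\Ha$ is orthogonal to all $Tf_{m}$. By \eqref{eq:T},
$xuh=-\rho x^{-1}\bar gh/g$ is orthogonal to all $f_{m}$, hence to $\Ha$. So
both $h/g$ and its conjugate lie in $\Ha$, and $h$ is a multiple of $g$. The
eigenvectors are therefore complete, and the real symmetric matrix $\tilde H$
is positive and injective. Its entries decay exponentially because $\tilde u$
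is holomorphic near $\T$.

Formula \eqref{eq:norm-gen} for $\tilde H$ gives $\|g\|$. By \eqref{eq:T},
$Tf_{m}(\pm1)=\pm(\rho+\nu_{m})f_{m}(\pm1)$, which gives the spectral data.
Finally, (ii) follows from \eqref{eq:Tsol}, Lemma~\ref{lem:sol}(i), and a
comparison of the poles in \eqref{eq:T}.
\end{proof}

\section{A difference equation and its solutions}\label{sec:diff}

Put
\begin{equation}\label{eq:phi}
\phi[v]:=\frac{(qz^{\pm};q^{2})_{\infty}^{2}}
{(aqz^{\pm},bqz^{\pm};q^{2})_{\infty}}.
\end{equation}
This function has neither zeros nor poles in $\sqrt q\leq|z|\leq1/\sqrt q$. So
$\phi$ and $1/\phi$ are real functions of $x$, holomorphic near
$\overline{\D}$. The next lemma links the operator $L$ to the symbol
$\phi/\phi^{\sharp}$.

\begin{lemma}\label{lem:key}
Let $p$ be an even $2\pi$-periodic meromorphic function of $v$ whose poles lie
on the lines $\Im v\in\tau/2+\tau\mathbb{Z}$, and let $Lp=\lambda p$. Put
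$f:=\phi p$ and $u:=\phi/\phi^{\sharp}$. Then
$\lambda u^{\sharp}f-\lambda_{0}f^{\sharp}$ extends holomorphically to $\D$ and
vanishes at $0$.
\end{lemma}

\begin{proof}
The shift $v\mapsto v+i\tau$ replaces $z$ by $qz$. From \eqref{eq:phi},
\begin{equation}\label{eq:chi}
\chi(v):=A(-v)\,\phi[v+i\tau]
=i\tan\frac v2\;\frac{(q^{2}z^{\pm};q^{2})_{\infty}^{2}}
{(aq^{2}z^{\pm},bq^{2}z^{\pm};q^{2})_{\infty}}.
\end{equation}
This function is odd, and its only singularities in $\overline{\Sigma}$ are
simple poles at $\pi+2\pi\mathbb{Z}$. Since $A(v)+A(-v)=\lambda_{0}$, near the
line $\Im v=-\tau/2$ we have
\begin{equation}\label{eq:key}
\begin{split}
\lambda u^{\sharp}f-\lambda_{0}f^{\sharp}
&=\phi[v+i\tau]\big((Lp)[v]-\lambda_{0}p[v+i\tau]\big)\\
&=\chi(v)\big(p[v-i\tau]-p[v+i\tau]\big).
\end{split}
\end{equation}
The last factor is odd, $2\pi$-periodic and holomorphic in $\Sigma$, so it
vanishes on $\pi\mathbb{Z}$. The product is thus even, $2\pi$-periodic and
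holomorphic in $\Sigma$. It vanishes at $v=0$, that is, at $x=0$.
\end{proof}

We also need solutions of $Lp=\lambda p$ which are not polynomials. They are
special Askey-Wilson functions, see \cite{IR}. In our case the equation can be
checked directly. For $0<\lambda<\lambda_{0}$ and $c=\pm\sqrt q$ put
\begin{gather}
\Pi(s):=\prod_{j\geq0}\big(1-\lambda sq^{j}-abs^{2}q^{2j}\big),\qquad
r(s):=|s|\,\frac{(qs,-qs,acs,bcs;q)_{\infty}}{\Pi(s)},\notag\\
E_{s}[v]:=\frac{(cz^{\pm};q)_{\infty}}{(csz^{\pm};q)_{\infty}},\qquad
p_{\lambda}^{\pm}:=\sum_{j\geq0}\big(r(q^{j})E_{q^{j}}+r(-q^{j})E_{-q^{j}}\big).
\label{eq:series}
\end{gather}
The superscript is the sign of $c$. The factors of $\Pi(\pm q^{j})$ are
$q^{n}(\lambda_{n}\mp\lambda)$, $n\geq j$, and none of them vanishes.

\begin{lemma}\label{lem:series}
The function $p_{\lambda}^{\pm}$ satisfies the assumptions of
Lemma~\ref{lem:key}. As a function of $x$ it belongs to $\cM$, and it is
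regular at $x=\mp1$, with the value $r(1)$.
\end{lemma}

\begin{proof}
As $s\to0$, we have $r(s)=O(s)$, and $E_{s}\to E_{0}$ locally uniformly. So the
series converges to a meromorphic function. Each $E_{q^{j}}$ is a polynomial in
$\cos v$, and $E_{-q^{j}}$ has simple poles at $z^{\pm1}=-cq^{n}$, $n\geq j$.
At $z=c$ all terms vanish except $r(1)E_{1}=r(1)$.

It remains to check the equation. We claim that
\begin{equation}\label{eq:LE}
LE_{s}=(s^{-1}-abs)E_{s}-B(s)E_{s/q},\qquad
B(s):=(s^{-1}-s)\Big(1-\frac{as}{c}\Big)\Big(1-\frac{bs}{c}\Big).
\end{equation}
Put $y=s/c$. After division by $E_{s/q}$, the claim reads
\[
Q(z)+Q(1/z)=(s^{-1}-abs)(1-yz)(1-y/z)-B(s),
\]
where
\[
Q(z):=-\frac{(1-az)(1-bz)(1-yz)(1-qyz)}{cz(1-z^{2})}.
\]
Both sides are polynomials of degree at most one in $z+1/z$, with the leading
coefficient $(abs^{2}-1)/c$ and the value $-B(s)$ at $z=y$. This proves
\eqref{eq:LE}.

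Now $B(\pm1)=0$ and $r(qs)B(qs)=r(s)(s^{-1}-\lambda-abs)$. Hence, for
$\epsilon=\pm1$ and $s=\epsilon q^{n}$, the sum
\[
(L-\lambda)\sum_{j=0}^{n}r(\epsilon q^{j})E_{\epsilon q^{j}}
\]
telescopes to $r(s)(s^{-1}-\lambda-abs)E_{s}$. This tends to $\epsilon E_{0}$
as $n\to\infty$, and the two limits cancel.
\end{proof}

\section{The basic family of Hankel matrices}\label{sec:basic}

Define $H(a,b):=H[\phi/\phi^{\sharp}]$. In this section and the next one,
$\nu_{m}$ and $f_{m}$ have the meaning given in the following theorem.

\begin{theorem}\label{thm:basic}
For $k\in(0,1)$ and admissible $(a,b)$, the matrix $H(a,b)$ belongs to $\cP$
and is injective. Its eigenvalues in descending order and the corresponding
eigenvectors are
\[
\nu_{m}=\frac{(1-ab)\,q^{m}}{1-abq^{2m}},\qquad f_{m}=\phi P_{m},\qquad m\geq0.
\]
Moreover,
\begin{align}
\|f_{m}\|^{2}&=\frac{2k'K}
{\pi q^{m}\,(q^{2m+2},a^{2}q^{2m+1},b^{2}q^{2m+1};q^{2})_{\infty}}
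\prod_{n\geq0,\ n\neq m}\frac{1+abq^{m+n}}{1-abq^{m+n}},\label{eq:norm}\\
f_{m}(\mp1)&=\frac{(-q;q)_{m}\,(c;q)_{\infty}^{2}}
{c^{m}\,(acq^{m},bcq^{m};q)_{\infty}},\qquad c=\pm\sqrt q.\label{eq:ends}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{eq:LP}, Lemma~\ref{lem:key} and \eqref{eq:eig}, $f_{m}$ is an
eigenvector with the eigenvalue $\lambda_{0}/\lambda_{m}=\nu_{m}$.

The map $v\mapsto\cos v$ sends $\overline{\Sigma}$ onto a closed filled
ellipse, and each $x^{n}/\phi$ is a holomorphic function of $\cos v$ near this
set. By Runge's theorem it is a uniform limit of polynomials in $\cos v$. Hence
the $f_{m}$ are complete in $\Ha$, and the real symmetric matrix $H(a,b)$ is
positive and injective. Its symbol is holomorphic near $\T$, so $H(a,b)\in\cP$.

At $z=c$ the sum in \eqref{eq:P} equals $1$, and
\begin{equation}\label{eq:phi-end}
\phi(\mp1)=(c;q)_{\infty}^{2}/(ac,bc;q)_{\infty}.
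\end{equation}
This gives \eqref{eq:ends}, whence
\[
f_{m}(1)f_{m}(-1)=\frac{(-q;q)_{m}^{2}\,(q;q^{2})_{\infty}^{2}}
{(-q)^{m}\,(a^{2}q^{2m+1},b^{2}q^{2m+1};q^{2})_{\infty}}.
\]
Since $\lambda_{n}\mp\lambda_{m}=(q^{-n}\mp q^{-m})(1\pm abq^{m+n})$, we also
have
\[
\prod_{n\neq m}\frac{\nu_{m}-\nu_{n}}{\nu_{m}+\nu_{n}}
=(-1)^{m}\frac{(q;q)_{m}(q;q)_{\infty}}{(-q;q)_{m}(-q;q)_{\infty}}
\prod_{n\neq m}\frac{1+abq^{m+n}}{1-abq^{m+n}}.
\]
Now \eqref{eq:norm} follows from \eqref{eq:norm-gen} and the classical
identities $(-q;q)_{\infty}(q;q^{2})_{\infty}=1$ and
$2k'K/\pi=(q^{2};q^{2})_{\infty}^{2}(q;q^{2})_{\infty}^{4}$.
\end{proof}

To compare $H(a,b)$ with \eqref{eq:four} we write its entries as moments.

\begin{proposition}\label{prop:mom}
Suppose that $|a|<1$ or $a=1$, and that $|b|<1$ or $b=-1$. Then $H(a,b)$ has
the entries $h_{n}=\int_{0}^{k}y^{n}w(y)\,\dd y$, where
\[
w(X(v))=\frac{1-ab}{\pi\sqrt q}\,\sin v\;
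\frac{(aqz^{\pm},bqz^{\pm};q^{2})_{\infty}}{(az^{\pm},bz^{\pm};q^{2})_{\infty}},
\qquad0<v<\pi.
\]
\end{proposition}

\begin{proof}
We have
\[
h_{n}=\frac{1}{2\pi i}\oint_{\T}x^{n-1}\frac{\phi^{\sharp}}{\phi}\,\dd x
=\frac{1}{2\pi i}\int_{-\pi-i\tau/2}^{\pi-i\tau/2}
X^{n-1}X'\,\frac{\phi[v+i\tau]}{\phi[v]}\,\dd v.
\]
The integrand is periodic and holomorphic for $-\tau/2\leq\Im v\leq0$. Indeed,
$\phi[v+i\tau]$ vanishes at the simple pole $v=0$ of $X'/X$, and for $b=-1$ its
simple pole at $v=\pi$ is cancelled by a zero of $X'$. We move the path to the
real axis and fold it onto $(0,\pi)$. Since $X'$ and $\chi$ are odd, the
resulting density is
\begin{equation}\label{eq:w}
w=\frac{\phi[v+i\tau]-\phi[v-i\tau]}{2\pi iX(v)\phi[v]}
=\frac{\lambda_{0}\,\chi(v)}{2\pi iX(v)\phi[v]A(v)A(-v)}.
\end{equation}
It remains to insert \eqref{eq:X}, \eqref{eq:phi} and \eqref{eq:chi}.
\end{proof}

For instance, $H(0,0)$ has the density $\sin v/(\pi\sqrt q)$ and the
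eigenvalues $q^{m}$.

\begin{remark}
Let $a=q^{\alpha+1/2}$ and $b=-q^{\beta+1/2}$ with $\alpha,\beta\in\{\pm1/2\}$.
By \eqref{eq:X}, and by the same formula with $\pi-v$ in place of $v$,
\[
2\sin\frac v2\,\frac{(aqz^{\pm};q^{2})_{\infty}}{(az^{\pm};q^{2})_{\infty}}
=\Big(\frac{X(v)}{\sqrt q}\Big)^{\alpha},\qquad
2\cos\frac v2\,\frac{(bqz^{\pm};q^{2})_{\infty}}{(bz^{\pm};q^{2})_{\infty}}
=\Big(\frac{X(\pi-v)}{\sqrt q}\Big)^{\beta}.
\]
In view of \eqref{eq:Xshift}, the matrix \eqref{eq:four} equals
$2\pi q^{\theta}(1+q^{2\theta})^{-1}H(a,b)$, and Theorem~\ref{thm:basic} gives
\eqref{eq:four-ev}. Thus the matrices $H^{(p)},H^{(q)},H^{(r)},H^{(s)}$ of
\cite{SS} are positive multiples of
\[
H(1,-q),\quad H(q,-1),\quad H(1,-1),\quad H(q,-q),
\]
respectively. The same choice of $a,b$ is admissible for all $\alpha,\beta>-1$.
With the same scalar factor it gives the eigenvalues \eqref{eq:four-ev} for
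every $\theta>-1/2$.
\end{remark}

\begin{proposition}\label{prop:psi}
Let $H=H(a,b)$, $\rho>1$ and $\lambda=(1-ab)/\rho$. Then
\begin{equation}\label{eq:psi}
C_{H}(\rho)=\frac{\Pi(-1)}{\Pi(1)},\qquad
\psi_{\rho}^{\pm}=\frac{\Pi(-1)}
{2\,(\pm\sqrt q;q)_{\infty}^{2}\,(q^{2};q^{2})_{\infty}}\;
\phi\,p_{\lambda}^{\pm}.
\end{equation}
\end{proposition}

\begin{proof}
The first formula holds because
$(\rho+\nu_{m})/(\rho-\nu_{m})=(\lambda_{m}+\lambda)/(\lambda_{m}-\lambda)$. By
Lemmas~\ref{lem:series}, \ref{lem:key} and \ref{lem:sol}, the function
$\phi p_{\lambda}^{\pm}$ is a solution at level $\rho$ with $\kappa_{\mp}=0$,
hence a multiple of $\psi_{\rho}^{\pm}$. By \eqref{eq:phi-end} its value at
$\mp1$ is $(\pm\sqrt q;q)_{\infty}^{2}(q^{2};q^{2})_{\infty}/\Pi(1)$. A
comparison with \eqref{eq:C} fixes the factor.
\end{proof}

\section{The main theorem}\label{sec:main}

Choose $N\geq1$, numbers $1<\rho_{1}<\dots<\rho_{N}$, and numbers
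$t_{1},\dots,t_{N}>0$. With the functions \eqref{eq:psi} put
\[
\psi_{j}:=\psi_{\rho_{j}}^{+}+(-1)^{j-1}t_{j}\,\psi_{\rho_{j}}^{-}.
\]
We attach the level $\rho_{j}$ to $\psi_{j}$ and the level $\nu_{m}$ to $f_{m}$.
Write
\[
W(g_{1},\dots,g_{n}):=\det\big(D^{i-1}g_{j}\big)_{i,j=1}^{n},
\]
the empty determinant being $1$. The column belonging to a function $g$ of
level $\nu$ is thus
$(g,\ \nu x^{-1}g^{\sharp},\ \nu^{2}g,\ \nu^{3}x^{-1}g^{\sharp},\dots)^{T}$. Near
$\T$ define
\[
F_{m}:=\frac{W(\psi_{1},\dots,\psi_{N},f_{m})}{W(\psi_{1},\dots,\psi_{N})},
\qquad
G_{j}:=\frac{W(\psi_{1},\dots,\psi_{j-1},\psi_{j+1},\dots,\psi_{N})}
{(1-x^{2})\,W(\psi_{1},\dots,\psi_{N})}.
\]

\begin{theorem}\label{thm:main}
Let $k\in(0,1)$ and let $(a,b)$ be admissible.

(i) The functions $F_{m}$, $G_{j}$ and $1/G_{N}$ extend holomorphically to a
neighborhood of $\overline{\D}$. The Hankel matrix
\[
H_{N}:=H\big[\rho_{N}G_{N}/G_{N}^{\sharp}\big]
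\]
belongs to $\cP$ and is injective. Its eigenvalues are simple and equal
\[
\rho_{1},\dots,\rho_{N}\quad\text{and}\quad
\nu_{m}=\frac{(1-ab)\,q^{m}}{1-abq^{2m}},\quad m\geq0.
\]
The corresponding eigenvectors $G_{1},\dots,G_{N}$ and $F_{m}$, $m\geq0$, form
an orthogonal basis of $\ell^{2}(\mathbb{N}_{0})$. Their norms are given by
\eqref{eq:norm} and
\[
\|F_{m}\|^{2}=\|f_{m}\|^{2}\prod_{j=1}^{N}(\rho_{j}^{2}-\nu_{m}^{2}),\qquad
\|G_{j}\|^{-2}=4t_{j}\prod_{i\neq j}|\rho_{i}^{2}-\rho_{j}^{2}|\,
\prod_{m\geq0}\frac{\rho_{j}+\nu_{m}}{\rho_{j}-\nu_{m}}.
\]
The spectral data of $H_{N}$ are those of $H(a,b)$ together with the pairs
$(\rho_{j},t_{j})$.

(ii) Remove finitely many pairs from the spectral data of $H(a,b)$, and add
finitely many pairs of positive numbers so that all first components remain
distinct. Then exactly one matrix in $\cP$ has the resulting spectral data. It
is a positive multiple of a matrix from (i), built from $(aq^{M},bq^{M})$ for
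some $M\in\mathbb{N}_{0}$.

(iii) Every strictly decreasing sequence $(\sigma_{m})$ of positive numbers
satisfying \eqref{eq:tail} is the sequence of eigenvalues of a positive
multiple of a matrix from (i), for suitable values of the parameters.
\end{theorem}

\begin{proof}
(i) Put $H_{0}:=H(a,b)$, so that $\|H_{0}\|=1$. We apply
Proposition~\ref{prop:Darboux} $N$ times. Suppose $H_{j-1}$ and the maps
$T_{1},\dots,T_{j-1}$ have been constructed, and put
\[
\eta_{j}:=T_{j-1}\cdots T_{1}\psi_{j}.
\]
This is a solution for $H_{j-1}$ at level $\rho_{j}>\|H_{j-1}\|$. Each $T_{i}$
multiplies $\kappa_{+}\kappa_{-}$ by $-(\rho_{i}-\rho_{j})^{2}$ and changes the
sign of $\kappa_{-}/\kappa_{+}$. So the constants of $\eta_{j}$ satisfy
\[
\kappa_{+}\kappa_{-}=t_{j}\prod_{i<j}(\rho_{j}-\rho_{i})^{2}>0,\qquad
\kappa_{-}/\kappa_{+}=t_{j}.
\]
Proposition~\ref{prop:Darboux} with $\psi=\eta_{j}$ yields the next matrix
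$H_{j}$, the map $T_{j}$, and the new eigenvector
$g_{j}:=1/((1-x^{2})\eta_{j})$. By \eqref{eq:C},
\begin{equation}\label{eq:gj}
\|g_{j}\|^{-2}=4\kappa_{+}\kappa_{-}C_{H_{j-1}}(\rho_{j})
=4t_{j}\,C_{H_{0}}(\rho_{j})\prod_{i<j}(\rho_{j}^{2}-\rho_{i}^{2}).
\end{equation}
The last matrix has the asserted spectral data, the symbol
$\rho_{N}g_{N}/g_{N}^{\sharp}$, and the orthogonal eigenbasis consisting of
$T_{N}\cdots T_{1}f_{m}$ and $T_{N}\cdots T_{j+1}g_{j}$. It remains to express
these vectors by determinants.

If $h$ is meromorphic near $\T$ and $hf$ is given the level of $f$, then
$D(hf)=h^{\sharp}Df$. By induction,
\[
T_{n}\cdots T_{1}f=D^{n}f+\sum_{i<n}h_{n,i}\,D^{i}f,
\]
where the functions $h_{n,i}$ depend neither on $f$ nor on its level. This
expression vanishes for $f=\psi_{1},\dots,\psi_{n}$, since $T_{j}\eta_{j}=0$. An
operation on the last row of the determinant now gives
\begin{equation}\label{eq:Crum}
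W(\psi_{1},\dots,\psi_{n},f)=W(\psi_{1},\dots,\psi_{n})\;T_{n}\cdots T_{1}f.
\end{equation}
In particular, $W(\psi_{1},\dots,\psi_{n})=\eta_{1}\cdots\eta_{n}\not\equiv0$.
It follows that $F_{m}=T_{N}\cdots T_{1}f_{m}$ and $G_{N}=g_{N}$. This
identifies the last matrix with $H_{N}$ and proves the assertions about $F_{m}$.

Let $G_{j}^{(n)}$ be defined as $G_{j}$ with $n$ in place of $N$, so that
$G_{j}^{(j)}=g_{j}$. We claim that
\begin{equation}\label{eq:TG}
T_{n}G_{j}^{(n-1)}=\pm(\rho_{n}^{2}-\rho_{j}^{2})\,G_{j}^{(n)},\qquad j<n.
\end{equation}
This is a rational identity in $x$ and the quantities
$\rho_{i},\psi_{i},\psi_{i}^{\sharp}$, which we may treat as indeterminates. By
\eqref{eq:Crum}, $\eta_{n}$ is invariant under permutations of
$\psi_{1},\dots,\psi_{n-1}$, and so is $T_{n}$. We may therefore assume
$j=n-1$. Replacing $\psi_{n-1},\psi_{n}$ by their images under
$T_{n-2}\cdots T_{1}$ and using \eqref{eq:Crum} again, we may assume $n=2$.
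Write $\check f:=x^{-1}f^{\sharp}$ and
\[
V:=W(\psi_{1},\psi_{2})=\rho_{2}\psi_{1}\check\psi_{2}-\rho_{1}\check\psi_{1}\psi_{2},
\qquad
\tilde V:=\rho_{2}\check\psi_{1}\psi_{2}-\rho_{1}\psi_{1}\check\psi_{2}.
\]
Then $\eta_{2}=V/\psi_{1}$, $\check\eta_{2}=\tilde V/\check\psi_{1}$ and
$\check g_{1}=-1/((1-x^{2})\check\psi_{1})$. Hence
\[
T_{2}g_{1}=\rho_{1}\check g_{1}-\rho_{2}\frac{\check\eta_{2}}{\eta_{2}}\,g_{1}
=-\frac{\rho_{1}V+\rho_{2}\tilde V}{(1-x^{2})\check\psi_{1}V}
=-\frac{(\rho_{2}^{2}-\rho_{1}^{2})\,\psi_{2}}{(1-x^{2})V},
\]
which proves \eqref{eq:TG}. Thus $G_{j}$ is an eigenvector of $H_{N}$ for
$\rho_{j}$. By \eqref{eq:TG} and Proposition~\ref{prop:Darboux},
\[
\|G_{j}^{(n)}\|^{2}=\|G_{j}^{(n-1)}\|^{2}/(\rho_{n}^{2}-\rho_{j}^{2}).
\]
Together with \eqref{eq:gj} this gives $\|G_{j}\|$.

(ii) Uniqueness is contained in Proposition~\ref{prop:data}. By
Theorem~\ref{thm:basic}, the spectral data of the basic family satisfy
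\[
\nu_{M+m}(a,b)=\nu_{M}(a,b)\,\nu_{m}(aq^{M},bq^{M}),\qquad
\gamma_{M+m}(a,b)=\gamma_{m}(aq^{M},bq^{M}).
\]
For large $M$, the prescribed data therefore consist of the data of
$\nu_{M}(a,b)H(aq^{M},bq^{M})$ and of finitely many pairs
$(\nu_{M}(a,b)\rho_{j},t_{j})$ with distinct $\rho_{j}>1$. Apply (i) to the
admissible pair $(aq^{M},bq^{M})$.

(iii) Choose $k$ with the nome $q$. Take $M\geq1$ such that \eqref{eq:tail}
holds for $m\geq M$ and $|c_{2}|q^{2M}<c_{1}$. The pair $a=1$,
$b=-c_{2}q^{2M}/c_{1}$ is admissible, and $\sigma_{M+m}=\sigma_{M}\nu_{m}$.
Apply (i) with $N=M$, $\rho_{j}=\sigma_{M-j}/\sigma_{M}$ and arbitrary $t_{j}>0$.
\end{proof}

\section{A family outside the trace class}\label{sec:harm}

The construction of $H(a,b)$ has a counterpart at $q=1$. In this section $a,b$
are real or mutually conjugate, with positive real parts. Put
\[
\Gamma_{a}(v):=\Gamma\Big(\frac{a+iv}{2}\Big)\Gamma\Big(\frac{a-iv}{2}\Big),
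\qquad X(v):=\tanh^{2}\frac{\pi v}{2},
\]
and let $S_{m}=S_{m}(v^{2};a,b,\frac12)$ be the continuous dual Hahn
polynomials. Define $L$ as before, now with $\tau=1$ and
\[
A(v):=\frac{(a-iv)(b-iv)}{-2iv},\qquad
A(v)+A(-v)=a+b=:\lambda_{0}.
\]
The difference equation and the orthogonality relation in
\cite[\S\,9.3]{KLS} give $LS_{m}=(2m+a+b)S_{m}$ and
\begin{equation}\label{eq:cdh}
\begin{split}
\int_{0}^{\infty}S_{m}^{2}\,\omega(v)\,\dd v
&=\frac{\pi}{2}\,m!\,\Gamma(m+a+b)\,\Gamma(m+a+\tfrac12)\,\Gamma(m+b+\tfrac12),\\
\omega(v)&:=v\sinh(\pi v)\,|\Gamma(a+iv)\Gamma(b+iv)|^{2}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:harm}
Let $H$ be the Hankel matrix with $h_{n}=\int_{0}^{1}y^{n}w(y)\,\dd y$, where
\[
w(X(v))=\frac{a+b}{4\pi}\,
\frac{v\,\Gamma_{a}(v)\Gamma_{b}(v)}{\Gamma_{a+1}(v)\Gamma_{b+1}(v)},\qquad v>0.
\]
Then $H$ is compact, positive and injective, with the simple eigenvalues
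\[
\frac{a+b}{2m+a+b},\qquad m\geq0.
\]
With $x=X(v)$, the corresponding eigenvectors are $f_{m}=\phi S_{m}$, where
\[
\phi[v]:=\cosh^{2}(\pi v/2)\,\Gamma_{a+1}(v)\Gamma_{b+1}(v),
\]
and
\[
\|f_{m}\|^{2}=\frac{\pi^{3}}{4^{a+b}}\,(2m+a+b)\,m!\,\Gamma(m+a+b)\,
\Gamma(m+a+\tfrac12)\,\Gamma(m+b+\tfrac12).
\]
\end{theorem}

\begin{proof}
The substitution $x=X(v)$ identifies holomorphic functions in $\D$ with even
holomorphic functions in $\Sigma=\{|\Im v|<1/2\}$, and $X(v+i)=1/X(v)$. As
$x\to1$, $|v|$ grows only logarithmically. So functions of polynomial growth in
$v$ belong to $\Ha$. We have
\[
\chi(v):=A(-v)\phi[v+i]
=\frac{2i}{v}\sinh^{2}(\pi v/2)\,\Gamma_{a+2}(v)\Gamma_{b+2}(v),
\]
which is again odd. The functions $\phi$, $1/\phi$ and $\chi$ are holomorphic
on $\overline{\Sigma}$, and they have polynomial growth there by Stirling's
formula. The computation \eqref{eq:key} and criterion \eqref{eq:eig} show that
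$f_{m}$ is an eigenvector of the bounded operator $H[\phi/\phi^{\sharp}]$, with
the stated eigenvalue.

The proof of Proposition~\ref{prop:mom} applies with the whole line
$\Im v=-1/2$ as the path, because $X'$ decays exponentially. Formula
\eqref{eq:w} then gives the stated density, so $H=H[\phi/\phi^{\sharp}]$. As
$H$ is bounded, the identity
$\langle Hf,g\rangle=\int_{0}^{1}f\bar g\,w\,\dd y$ extends from polynomials to
$\Ha$. By the duplication formula for the gamma function,
\[
\phi^{2}\,w\,\dd y=\frac{2\pi^{2}(a+b)}{4^{a+b}}\,\omega(v)\,\dd v.
\]
Taking $f=g=f_{m}$ and using \eqref{eq:cdh}, we obtain the norms.

The even weight $\omega$ decays exponentially, so polynomials in $v^{2}$ are
dense in $L^{2}((0,\infty),\omega\,\dd v)$. Hence the $f_{m}$ are complete in
$L^{2}(w\,\dd y)$. If $g\in\Ha$ is orthogonal to all $f_{m}$, then
$\int_{0}^{1}f_{m}\bar g\,w\,\dd y=\langle Hf_{m},g\rangle=0$ for all $m$. So
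$g$ vanishes on $(0,1)$, and $g=0$.
\end{proof}

For $a=b=1$ the density is elementary. The Hankel matrix with the entries
\[
h_{n}=\int_{0}^{1}\frac{y^{n+1}}{\artanh\sqrt y}\,\dd y
\]
has exactly the eigenvalues $1,\frac12,\frac13,\dots$

\end{document}
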